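\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\vel}{\bm{v}}
\newcommand{\bu}{\bm{u}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\pa\Omega}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

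\title[A short existence proof for compressible mixtures]{A short existence
proof for stationary compressible flows of heat-conducting and chemically
reacting mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the large-data existence theorem of
Bul\'{\i}\v{c}ek, J\"ungel, Pokorn\'y, and Zamponi for the steady
Navier--Stokes--Fourier system of a reacting mixture. The range of the pressure
exponent $\gamma$ and the conductivity exponent $\beta$ is unchanged:
variational entropy solutions exist for $\gamma>3/2$, $\beta>2/3$, and weak
solutions for $\gamma>5/3$, $\beta>1$. The construction needs two parameters
instead of six and no Galerkin step. In both limits, the density converges by
the same argument, in which the weak limit of its square root is renormalized.
The conditions on the Hessian of the free energy are relaxed. Two ingredients of
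the original proof, a Korn inequality and a bound for the energy flux, are
stated as explicit hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

We study the steady flow of a compressible, heat-conducting mixture of $N$
reacting species, whose thermodynamics is described by a general convex free
energy. The existence of solutions for large data was established in
\cite[Theorem 1.5]{BJPZ}. That proof removes six regularizations one after the
other, and it obtains the compactness of the densities from a chain of seven
lemmata. Our aim is a much shorter proof. It uses no result of \cite{BJPZ} and
no existence or compactness theorem for compressible fluids. The classical tools
that it needs are stated in Appendix \ref{app.aux}.

\subsection{Balance equations}

The partial mass densities $\vec\rho=(\rho_1,\ldots,\rho_N)$, the velocity
$\vel$, and the temperature $\theta$ solve, in a bounded domain
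$\Omega\subset\R^3$,
\begin{equation}\label{1.eq}
\begin{aligned}
 \diver(\rho_i\vel+\bm J_i)&=r_i,\quad i=1,\ldots,N,\\
 \diver(\rho\vel\otimes\vel-\St)+\na p&=\rho\bm b,\\
 \diver(\rho E\vel+\bm Q-\St\vel+p\vel)&=\rho\bm b\cdot\vel.
\end{aligned}
\end{equation}
Here $\rho=\sum_i\rho_i$ is the total mass density, $E=e+|\vel|^2/2$ the
specific total energy, and $\bm b$ a given force. With the exterior unit normal
$\bm\nu$, the conditions on $\pa\Omega$ are
\begin{equation}\label{1.bc}
 \bm J_i\cdot\bm\nu=\vel\cdot\bm\nu=0,\quad
 (\Id-\bm\nu\otimes\bm\nu)(\St\bm\nu+\alpha_1\vel)=\bm0,\quad
 \bm Q\cdot\bm\nu=\alpha_2(\theta-\theta_0),
\end{equation}
and the total mass is given:
\begin{equation}\label{1.mass}
 \io\rho=|\Omega|\,\overline\rho.
\end{equation}

\subsection{Notation}

Let $\R_+=(0,\infty)$ and $\R_{+,0}=[0,\infty)$. The orthogonal projection of
$\R^N$ onto $\Hs=\{\vec z:\sum_iz_i=0\}$ is called $\Pi$. We write
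$\|\cdot\|_t$ for the norm of $L^t(\Omega)$ and omit the volume and surface
measures in integrals. The index $\bm\nu$, as in $H^1_{\bm\nu}(\Omega)$, marks
spaces of vector fields with zero normal trace, and $\mathbb{D}^0\vel$ is the
trace-free symmetric part of $\na\vel$. The letters $c$ and $C$ stand for
positive constants.

\subsection{Constitutive equations}

The {\bf free energy density} $h(\vec\rho,\theta)$ determines the chemical
potentials, the pressure, the internal energy, and the entropy:
\begin{equation}\label{1.h}
 \mu_i=\frac{\pa h}{\pa\rho_i},\quad p=\vec\rho\cdot\vec\mu-h,\quad
 \rho e=h-\theta\pa_\theta h,\quad \rho s=-\pa_\theta h.
\end{equation}
We set $\vec q=\Pi\vec\mu/\theta$. The {\bf viscous stress}, the {\bf reaction
terms}, and the {\bf fluxes} are
\begin{equation}\label{1.flux}
\begin{aligned}
 \St&=2\lambda_1(\theta)\mathbb{D}^0\vel+\lambda_2(\theta)\diver\vel\,\Id, &
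 \vec r&=\vec r(\vec q,\theta),\\
 \bm J_i&=-\sum_jM_{ij}\na q_j-M_i\na\frac1\theta, &
 \bm Q&=-\kappa(\theta)\na\theta-\sum_iM_i\na q_i.
\end{aligned}
\end{equation}
By (A4) below, it makes no difference whether $q_i$ or $\mu_i/\theta$ is written
here. All temperature gradients are understood as multiples of $\na\log\theta$.
The {\bf entropy flux} and the {\bf entropy production} are
\begin{align*}
 \bm{\mathcal J}&=\rho s\vel-\sum_iq_i\bm J_i+\frac{\bm Q}{\theta},\\
 \Xi&=-\sum_i\bm J_i\cdot\na q_i+\bm Q\cdot\na\frac1\theta
 +\frac{\St:\na\vel}{\theta}-\vec r\cdot\vec q\\
 &=\sum_{i,j}M_{ij}\na q_i\cdot\na q_j+\kappa(\theta)|\na\log\theta|^2
 +\frac{\St:\na\vel}{\theta}-\vec r\cdot\vec q.
\end{align*}

\subsection{Hypotheses}

Fix $\gamma>3/2$ and $\beta>2/3$, and put
\begin{equation}\label{1.exp}
 \alpha=\min\Big\{\frac{3\gamma-3}{\gamma},\frac{6\beta}{3\beta+2}\Big\},\quad
 \gamma_*=\alpha\gamma,\quad
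 G=1+\rho^{\gamma_*}+\theta^{3\beta}+|\log\theta|^6+|\vec q|^6.
\end{equation}
Then $1<\alpha<2$, and $\alpha>6/5$ exactly when $\gamma>5/3$ and $\beta>1$. The
exponent $\gamma_*$ is called $\gamma+\nu$ in \cite{BJPZ}. Below,
$\zeta\in(0,1/6)$ may be arbitrarily small.

\begin{itemize}
\item[(A1)] {\it Domain:} $\Omega$ is a bounded $C^2$ domain on which Korn's
inequality holds in the form
$$
 c\|\bu\|_{H^1}^2\le\io\frac{\St(\theta,\na\bu):\na\bu}{\theta}
 +\alpha_1\ib|\bu|^2
$$
for all $\bu\in H^1_{\bm\nu}(\Omega)$ and all measurable $\theta>0$.

\item[(A2)] {\it Data:} $\alpha_1\ge0$, $\alpha_2>0$, $\overline\rho>0$,
$\bm b\in L^\infty(\Omega;\R^3)$, and $c\le\theta_0\in L^1(\pa\Omega)$.

\item[(A3)] {\it Viscosity and heat conductivity:} $\lambda_1$, $\lambda_2$,
$\kappa$ are continuous on $\R_+$, and
$$
 c\le\frac{\lambda_1}{1+\theta}\le C,\quad
 0\le\frac{\lambda_2}{1+\theta}\le C,\quad
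 c\le\frac{\kappa}{(1+\theta)^\beta}\le C.
$$

\item[(A4)] {\it Diffusion coefficients:} $M_{ij}=M_{ji}$ and $M_i$ are
continuous functions of $(\vec\rho,\theta)\in\R_{+,0}^N\times\R_+$ with
$\sum_iM_{ij}=\sum_iM_i=0$ and
$$
 \sum_{i,j}M_{ij}z_iz_j\ge c|\Pi\vec z|^2,\quad
 |M_{ij}|+|M_i|/\theta\le CG^{1/3-\zeta}.
$$

\item[(A5)] {\it Reaction terms:} $\vec r:\Hs\times\R_+\to\Hs$ is continuous,
$-\vec r\cdot\vec q\ge c|\vec q|^2$, and $|\vec r|\le CG^{5/6-\zeta}$.

\item[(A6)] {\it Free energy density:} $h\in C^1(\R_+^N\times\R_+)$ is of class
$C^2$ in $\vec\rho$, and its Hessian $D^2h$ with respect to $\vec\rho$ is
positive definite. Moreover:
\begin{itemize}
\item[(a)] $h$, $\pa_\theta h\to0$ as $\rho\to0$, locally uniformly in $\theta$.
\item[(b)] For fixed $\rho$ and $\theta$, we have $\mu_i\to-\infty$ uniformly as
$\rho_i\to0$, and $\mu_i$ is bounded from below on $\{\rho_i\ge\rho/N\}$.
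\item[(c)] $c\rho^\gamma\le p\le C(1+\rho\theta+\rho^\gamma)$ and
$|\rho s|\le CG^{5/6-\zeta}$.
\item[(d)] If $\rho\ge C(1+|\vec q|^2)$, then
$\rho\,\vec x\cdot D^2h\,\vec x\ge c(1+\theta)(\sum_ix_i)^2$ for $\vec x\in\R^N$.
\end{itemize}

\item[(A7)] {\it Energy flux} (for weak solutions only):
$|\rho e|\le CG^{5/6-\zeta}$ and $|M_i|\le CG^{1/2-\zeta}$.
\end{itemize}

\begin{remark}[Discussion of the hypotheses]\label{rem.hypo}
Hypotheses (A2)--(A5) are (H2)--(H5) of \cite{BJPZ} with slightly weaker growth
conditions, and (A6) follows from (H6)--(H7); see Appendix \ref{app.energy}. It
matters that (A6) is weaker. The upper bound for $D^2h$ in (H7) keeps $\mu_1$
bounded when $\rho_1\to0$ and the other densities are fixed, whereas (H6)
requires $\mu_1\to-\infty$. As printed, these two hypotheses are therefore
compatible only for $N=1$.

Hypotheses (A1) and (A7) record two estimates on which the proof in \cite{BJPZ}
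also rests. They are treated there as consequences of (H1)--(H7). This has the
following exceptions, in which we do not claim the literal statement of
\cite{BJPZ}.
\begin{itemize}
\item[(A1)] This inequality is weaker than \cite[Lemma A.3]{BJPZ}, which is the
reason why axially symmetric domains are excluded in (H1). By Lemma
\ref{lem.lin}(ii), it holds unless a nonzero conformal Killing field $\bm\xi$
satisfies $\bm\xi\cdot\bm\nu=0$ and $\alpha_1\bm\xi=\bm0$ on $\pa\Omega$. In
particular, it holds in {\em every} domain if $\alpha_1>0$. (If $\bm\xi=\bm0$ on
$\pa\Omega$, then $\na\bm\xi$ has rank at most one there, so it vanishes there
because $\mathbb{D}^0\bm\xi=0$; being affine, it vanishes everywhere.) It also
holds if $\Omega$ is not axially symmetric and $\lambda_2\ge c\theta$
\cite{DeVi}. The only case of (H1) left out combines $\alpha_1=0$, a degenerate
bulk viscosity, and a non-rigid conformal symmetry of $\Omega$, as for an
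inverted torus. For $\lambda_2=0$, the Korn inequality quoted in \cite{BJPZ} is
then false.

\item[(A7)] The bound for $\rho e$ follows from the two growth conditions of
(H6b) taken together. The second of them is said in \cite{BJPZ} to replace the
first when $\gamma>5/3$, $\beta>1$. On its own, it suffices if the heat capacity
is nonnegative: $h$ is then concave in $\theta$, and $\theta|\pa_\theta h|$ is
controlled by the values of $|h|$ at $\theta/2$, $\theta$, $2\theta$. In
general, however, it bounds $\pa_\theta h$ and not $\theta\pa_\theta h$, and it
does not give the integrability of $\rho e\vel$ used in
\cite[Section 4.1]{BJPZ}. The bound for $M_i$ makes $\bm Q$ integrable. It is
void for $N=1$, hence under the printed hypotheses, and it follows from (A4) for
every $N$ if $\beta\ge2$.
\end{itemize}
\end{remark}

\begin{remark}[Example of a free energy]\label{rem.ex}
For any $N$ and any molar masses $m_i>0$, the model free energy of \cite{BJPZ},
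\begin{equation}\label{1.ex}
 h=\theta\sum_in_i\log n_i+n^\gamma-c_W\rho\theta\log\theta,\quad
 n_i=\frac{\rho_i}{m_i},\quad n=\sum_in_i,
\end{equation}
satisfies (A6). If $\gamma>5/3$ and $\beta>1$, it also satisfies the bound for
$\rho e$ in (A7). This is checked in Appendix \ref{app.energy}.
\end{remark}

\subsection{Solution concept and main result}

The balances of partial mass, momentum, total energy, and entropy correspond to
the functionals
\begin{align*}
 \mathcal M(\vec\phi)&=-\sum_i\io\big((\rho_i\vel+\bm J_i)\cdot\na\phi_i
 +r_i\phi_i\big),\\
 \mathcal V(\bu)&=\io\big((\St-\rho\vel\otimes\vel-p\Id):\na\bu
 -\rho\bm b\cdot\bu\big)+\alpha_1\ib\vel\cdot\bu,\\
 \mathcal E(\varphi)&=\io\big((\St\vel-\rho E\vel-p\vel-\bm Q)\cdot\na\varphi
 -\rho\bm b\cdot\vel\,\varphi\big)
 +\ib\big(\alpha_1|\vel|^2+\alpha_2(\theta-\theta_0)\big)\varphi,\\
 \mathcal S(\Phi)&=\io(\bm{\mathcal J}\cdot\na\Phi+\Xi\,\Phi)
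 +\alpha_2\ib\Big(\frac{\theta_0}{\theta}-1\Big)\Phi.
\end{align*}

\begin{definition}[Weak and variational entropy solutions]
Let $0\le\rho_i\in L^\gamma(\Omega)$ satisfy \eqref{1.mass}, and let
$\vel\in H^1_{\bm\nu}(\Omega)$, $\log\theta,\theta^{\beta/2}\in H^1(\Omega)$,
$\vec q\in H^1(\Omega;\Hs)$. Suppose that $\vec\rho\in\R_+^N$ and
$\vec q=\Pi\vec\mu/\theta$ a.e.\ on $\{\rho>0\}$. These functions form a
{\em renormalized variational entropy solution} if, with all terms integrable,
$$
 \mathcal M(\vec\phi)=0,\quad\mathcal V(\bu)=0,\quad\mathcal E(1)=0,\quad
 \mathcal S(\Phi)\le0,
$$
\begin{equation}\label{1.ren}
 \io\big(b(\rho)\vel\cdot\na\varphi-(\rho b'(\rho)-b(\rho))\varphi\diver\vel\big)=0
\end{equation}
for all test functions in $W^{1,\infty}(\Omega)$ with $\bu\cdot\bm\nu=0$ on
$\pa\Omega$ and $\Phi\ge0$, and all $b\in C^1(\R)$ whose derivative has compact
support. They form a {\em renormalized weak solution} if, in addition,
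$\rho|\vel|^2\vel$, $\St\vel$, $p\vel$, $\rho e\vel$, $\bm Q$ are integrable and
$\mathcal E(\varphi)=0$ for all $\varphi\in W^{1,\infty}(\Omega)$.
\end{definition}

The chemical potentials are undefined in a vacuum. The above convention for
$\vec q$ is the one used at the end of \cite[Section 4]{BJPZ}.

\begin{theorem}[Large-data existence of solutions]\label{thm.ex}
Let $\gamma>3/2$ and $\beta>2/3$, and assume {\rm(A1)--(A6)}. Then problem
\eqref{1.eq}--\eqref{1.flux} has a renormalized variational entropy solution. If
$\gamma>5/3$, $\beta>1$, and {\rm(A7)} holds, this solution is a renormalized
weak solution.
\end{theorem}

\subsection{Key ideas of the proof}

We take $(\rho,\vel,\vec q,\theta)$ as unknowns. The pressure is then increasing
in the scalar $\rho$, which is the only variable that can oscillate. With one
parameter $\delta$, we add an artificial pressure and a linear $H^4$
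regularization of $Z=(\vec q,1-1/\theta)$, and we truncate the force. The
continuity equation is left exact, so the entropy balance follows from a chain
rule.

To solve this problem, we add a diffusion of size $\eps$ to the continuity
equation and retract $Z$ radially onto a bounded convex set. The retraction is
kept while $\eps\to0$. Hence no entropy estimate is needed for $\eps>0$, and the
interaction of the artificial diffusion with the thermodynamics never has to be
computed. In the limit, the retraction merely enlarges the coefficient of the
$H^4$ term, and the exact entropy balance shows that it is inactive.

Both limits rely on Proposition \ref{prop.comp}. The effective viscous flux
identity implies that the variance of the Young measure of the densities is
integrable. The weak limit of $\sqrt{\rho_n}$ always lies in $L^2(\Omega)$, so
its transport equation can be renormalized directly. The variance then serves as
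the majorant in an application of the dominated convergence theorem. We need not
know beforehand that the limit density is a renormalized solution.

\subsection{State of the art and originality of the paper}

The model, the solution concept, and the theorem are due to Bul\'{\i}\v{c}ek,
J\"ungel, Pokorn\'y, and Zamponi \cite{BJPZ}; we know of no other proof. A
different model, with equal molar masses, is solved for all $\gamma>1$ in
\cite{PiPo}. Recent papers on steady heat-conducting single fluids use the
oscillation defect measure \cite{KPPS} or a scheme with five parameters
\cite{GuPo}. An alternative construction for an evolutionary barotropic model is
given in \cite{CMP}.

Several of our ingredients are known. The variables $(\rho,\vec q)$ were
introduced for isothermal mixtures in \cite{DDGG}; see also \cite{BoDr}. The
effective viscous flux identity, and the idea of transporting the weak limit of
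a fractional power of the density, are due to Lions \cite{Lio}. Feireisl
\cite{Fei} discovered that the oscillations of the density are more integrable
than the density itself; see \cite{NoNo} for steady flows. Young measures are
used for this question in \cite{FeNo,PlSo} and recently in \cite{LiZh}.
Artificial pressure and diffusion come from \cite{Lio,FNP,NoSt}, the
regularization of entropy variables from \cite{Jue}, and the order of the a
priori estimates (entropy, energy, pressure) from \cite{NoPo,BJPZ}. Our
contribution is the scheme with the delayed removal of the retraction, and the
direct conclusion of the compactness proof in Section \ref{sec.sqrt}.

\medskip
Section \ref{sec.aux} contains the change of variables and the chain rule. The a
priori estimates are derived in Section \ref{sec.est}, and the compactness of
the density in Section \ref{sec.comp}. The regularized problem is solved in
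Section \ref{sec.scheme}, and Theorem \ref{thm.ex} is proved in Section
\ref{sec.lim}.


\section{Auxiliary results}\label{sec.aux}

Throughout, we write $\tau=1/\theta$.

\begin{lemma}[Change of variables]\label{lem.var}
For $(\rho,\vec q,\theta)\in\R_+\times\Hs\times\R_+$, there is a unique
$\vec\rho\in\R_+^N$ with $\sum_i\rho_i=\rho$ and
$\Pi\vec\mu(\vec\rho,\theta)=\theta\vec q$. Put
$F=\tau h-\vec q\cdot\vec\rho$.

{\rm(i)} Extended by zero at $\rho=0$, the quantities $\vec\rho$, $p$, $\rho e$,
$\rho s$, $F$ are continuous functions of
$(\rho,\vec q,\theta)\in\R_{+,0}\times\Hs\times\R_+$. They are
$O(1+\rho^{\gamma_*})$, locally uniformly in $(\vec q,\theta)$.

{\rm(ii)} For $\rho>0$, $F$ is a $C^1$ function of $(\rho,\vec q,\tau)$, and
$$
 \rho\pa_\rho F-F=\tau p,\quad \na_{\vec q}F=-\Pi\vec\rho,\quad\pa_\tau F=\rho e.
$$

{\rm(iii)} We have $\pa_\rho p>0$ for $\rho>0$, and $\pa_\rho p\ge c(1+\theta)$
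for $\rho\ge C(1+|\vec q|^2)$.
\end{lemma}

\begin{proof}
The vector $\vec\rho=\rho\vec y$ has the required properties exactly when
$\vec y$ is a critical point of the strictly convex function
$g(\vec y)=\tau h(\rho\vec y,1/\tau)-\rho\,\vec q\cdot\vec y$ on the open
simplex $\{\vec y\in\R_+^N:\sum_iy_i=1\}$. Minimize $g$ on the compact part
where all $y_i\ge t$, with $0<t<1/N$. If $y_i=t$ at the minimizer, choose $j$
with $y_j\ge1/N$. Then $\pa_ig\ge\pa_jg$, which contradicts (A6b) for small $t$.
So the critical point exists, and it is the unique minimizer.

On a small sphere around the minimizer, $g$ is larger than at the center. This
persists for nearby parameters, whose minimizers then lie inside the sphere by
convexity. Hence $\vec y$ is continuous. An increment of $F=\min g$ lies between
the increments of $g$ at the two minimizers involved. Therefore $F$ is $C^1$,
and its derivatives are those of $g$ at fixed $\vec y$. This gives (ii).

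Continuity at $\rho=0$ follows from (A6a) and, for the pressure, from the
convexity inequality $0\le p\le h(2\vec\rho,\theta)-2h(\vec\rho,\theta)$.
Integrating $\pa_t(h(t\vec y,\theta)/t)=p(t\vec y,\theta)/t^2$ from a small
$t>0$, we obtain $|h|\le C(1+\rho^\gamma)$ locally uniformly in $\theta$.
Together with (A6c), this proves (i).

For fixed $(\vec q,\theta)$, the implicit function theorem shows that
$\vec x=\pa_\rho\vec\rho$ exists, with $\sum_ix_i=1$ and
$D^2h\,\vec x=m(1,\ldots,1)$ for some $m\in\R$. Thus
$\pa_\rho p=\vec\rho\cdot D^2h\,\vec x=\rho m=\rho\,\vec x\cdot D^2h\,\vec x$,
and (iii) follows from (A6).
\end{proof}

From now on, all constitutive quantities are regarded as functions of
$(\rho,\vec q,\theta)$. The next lemma is the renormalization of DiPerna and
Lions \cite{DiLi} for functions $B(u,x)$, where $x$ ranges over a neighborhood
of $\overline\Omega$.

\begin{lemma}[Chain rule]\label{lem.chain}
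Let $0\le u\in L^2(\Omega)$ and $\vel\in H^1_{\bm\nu}(\Omega)$, and put
$$
 I(B)=\io\big((u\pa_uB-B)\diver\vel-\vel\cdot\na_xB\big),
$$
where $B$ and its derivatives are evaluated at $(u(x),x)$.

{\rm(i)} Let $g\in L^1(\Omega)$ and $-\io u\vel\cdot\na\varphi\ge\io g\varphi$
for all $0\le\varphi\in C^\infty(\overline\Omega)$. If $B$ is $C^1$ for $u\ge0$,
with $0\le\pa_uB\le C$ and $|\na_xB|\le C(1+u)$, then $I(B)\ge\io g\,\pa_uB$.

{\rm(ii)} Let $u\in L^{2m}(\Omega)$, $m\ge1$, and $\io u\vel\cdot\na\varphi=0$
for all $\varphi\in C^\infty(\overline\Omega)$. Let $B$ be $C^1$ for $u>0$.
Suppose that $B$, $\na_xB$, $u\pa_uB$ are $O(1+u^m)$ and extend continuously to
$u=0$, the last one by zero. Then $I(B)=0$.
\end{lemma}

\begin{proof}
(i) Since $\io\diver(B(0,x)\vel)=0$, we may assume that $B(0,x)=0$. Extend $u$
and $g$ by zero and $\vel$ to $H^1(\R^3)$. Then $\diver(u\vel)\ge g$ in $\R^3$.
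By Lemma \ref{lem.lin}(iv), the mollifications satisfy
$\diver(u_\eta\vel)\ge g_\eta+R_\eta$ with $R_\eta\to0$ in $L^1(\R^3)$.
Multiplied by $\pa_uB(u_\eta,x)$, the left-hand side becomes
$$
 \diver(B\vel)+(u_\eta\pa_uB-B)\diver\vel-\vel\cdot\na_xB.
$$
Integrate over $\R^3$ and let $\eta\to0$.

(ii) For an equation, the same argument gives equality and needs no sign of
$\pa_uB$. It applies to $B(T_k(u),x)$ with $T_k(u)=1/k+ku/(k+u)$. As
$0\le uT_k'\le T_k\le1+u$, we can let $k\to\infty$ by dominated convergence.
\end{proof}


\section{A priori estimates for regularized solutions}\label{sec.est}

Fix $\Gamma=4\gamma_*$, so that $\Gamma>6$ and $\Gamma>2\gamma+1$. For
$0<\delta\le1$, define $\mathcal V_\delta$ and $\mathcal E_\delta$ by replacing
$p$, $\rho e$, and $\rho\bm b$ in $\mathcal V$ and $\mathcal E$ with
$$
 \pi=p+\delta\rho^\Gamma,\quad\rho e+\frac{\delta\rho^\Gamma}{\Gamma-1},
 \quad\text{and}\quad\bm f=\min\{\rho,1/\delta\}\bm b.
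$$
Let $X=H^4(\Omega;\Hs\times\R)$, with scalar product
$\langle\cdot,\cdot\rangle$, and let $Z_0=(\vec0,1)\in X$. For $a\ge\delta$, a
{\em solution to problem} $(P_{\delta,a})$ consists of a density
$0\le\rho\in L^{2\Gamma}(\Omega)$ satisfying \eqref{1.mass}, a velocity
$\vel\in H^1_{\bm\nu}(\Omega)$, and $Z=(\vec q,1-\tau)\in X$ with
$\min_{\overline\Omega}\tau>0$, such that
\begin{align}
 \io\rho\vel\cdot\na\varphi&=0
 &&\text{for }\varphi\in C^\infty(\overline\Omega),\label{3.c}\\
 \mathcal V_\delta(\bu)&=0&&\text{for }\bu\in H^1_{\bm\nu}(\Omega),\label{3.v}\\
 a\langle Z,(\vec\phi,\varphi)\rangle+\mathcal M(\vec\phi)
 +\mathcal E_\delta(\varphi)&=0&&\text{for }(\vec\phi,\varphi)\in X.\label{3.z}
\end{align}
Note that $X\subset C^2(\overline\Omega)$ and that $\St$, $\rho\vel\otimes\vel$,
$\pi$ are square integrable.

\begin{lemma}[Entropy and total energy balances]\label{lem.bal}
Every solution to $(P_{\delta,a})$ satisfies
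\begin{gather}
 \mathcal S(\Phi)+a\langle Z,\Phi(Z-Z_0)\rangle=0
 \quad\text{for }\Phi\in C^\infty(\overline\Omega),\label{3.ent}\\
 \ib\big(\alpha_1|\vel|^2+\alpha_2(\theta-\theta_0)\big)+a\langle Z,Z_0\rangle
 =\io\bm f\cdot\vel.\label{3.en}
\end{gather}
\end{lemma}

\begin{proof}
The test function $Z_0$ in \eqref{3.z} gives \eqref{3.en}. For
$\varphi\in H^4(\Omega)$, we have
$$
 \io\rho\vel\cdot\na(\varphi|\vel|^2)=0,\qquad
 \io\frac{\rho^\Gamma}{\Gamma-1}\vel\cdot\na\varphi
 =\io\varphi\rho^\Gamma\diver\vel.
$$
The first identity follows from \eqref{3.c}, since $\rho\vel\in L^3(\Omega)$ and
$\varphi|\vel|^2\in W^{1,3/2}(\Omega)$. The second one is Lemma
\ref{lem.chain}(ii) for $B=\varphi\rho^\Gamma$. Subtracting
$\mathcal V_\delta(\varphi\vel)=0$, we therefore find that
$$
 \mathcal E_\delta(\varphi)=-\io(\rho e\vel+\bm Q)\cdot\na\varphi
 +\io(p\diver\vel-\St:\na\vel)\varphi+\alpha_2\ib(\theta-\theta_0)\varphi.
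$$
Now test \eqref{3.z} with $\Phi(Z-Z_0)=(\Phi\vec q,-\Phi\tau)$. The terms
containing $\rho_i\vel$, $\rho e\vel$, and $p$ add up to
$$
 \io(\tau\rho e-\vec q\cdot\vec\rho)\,\vel\cdot\na\Phi
 +\io\Phi\Big(\vel\cdot\Big(\rho e\na\tau-\sum_i\rho_i\na q_i\Big)
 -\tau p\diver\vel\Big).
$$
By Lemma \ref{lem.var} and Lemma \ref{lem.chain}(ii) for
$B=\Phi(x)F(\rho,\vec q(x),\tau(x))$, the second integral equals
$-\io F\vel\cdot\na\Phi$. Since $\tau\rho e-\vec q\cdot\vec\rho-F=\rho s$, the
sum is $\io\rho s\vel\cdot\na\Phi$. The remaining terms of $\mathcal M$ and
$\mathcal E_\delta$ give the rest of $\mathcal S(\Phi)$, by the definitions of
$\bm{\mathcal J}$ and $\Xi$.
\end{proof}

Hypotheses (A3)--(A5) imply that
\begin{gather}
 |\vec q|^2+|\na\vec q|^2+|\na\log\theta|^2+|\na\theta^{\beta/2}|^2
 +|\mathbb{D}^0\vel|^2\le C\,\Xi,\label{3.Xi}\\
 \|\theta\|_{3\beta}\le C\|\theta^{\beta/2}\|_{H^1}^{2/\beta}
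 \le C\big(\|\Xi\|_1^{1/\beta}+\|\theta\|_{L^1(\pa\Omega)}\big).\label{3.th}
\end{gather}
For \eqref{3.th}, apply the Poincar\'e and trace inequalities to
$\theta^{\beta/2}$ minus its mean, and note that
$\theta\le2\|\theta\|_{L^1(\pa\Omega)}/|\pa\Omega|$ on at least half of
$\pa\Omega$.

\begin{lemma}[Estimates for fixed $\delta$]\label{lem.R}
There is a constant $R_\delta\ge1$, independent of $a\ge\delta$, such that every
solution to $(P_{\delta,a})$ satisfies $\|Z\|_X\le R_\delta$ and
$\theta\le R_\delta$.
\end{lemma}

\begin{proof}
The sum of \eqref{3.ent} with $\Phi=1$ and \eqref{3.en} is
$$
 \io\Xi+\ib\Big(\alpha_1|\vel|^2+\alpha_2\theta
 +\alpha_2\frac{\theta_0}{\theta}\Big)+a\|Z\|_X^2
 =\alpha_2\ib(1+\theta_0)+\io\bm f\cdot\vel.
$$
Since $|\bm f|\le C/\delta$, the last term is absorbed by means of (A1). So
$\|Z\|_X$, $\|\theta\|_{L^1(\pa\Omega)}$, and, by \eqref{3.th}, $\|\theta\|_2$
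are bounded in terms of $\delta$. In particular, $\tau$ has an extension which
is bounded in $C^2(\R^3)$.

Let $\tau$ attain its minimum $m>0$ over $\overline\Omega$ at $x_0$. If
$x_0\in\Omega$, then $\tau\le m+C|x-x_0|^2$ in $\Omega$. If $x_0\in\pa\Omega$,
then $\na\tau(x_0)$ is normal to the $C^2$ surface $\pa\Omega$, and the same
inequality holds on $\pa\Omega$. Hence
$$
 \io\frac{1}{(m+C|x-x_0|^2)^2}\le\|\theta\|_2^2\quad\text{or}\quad
 \ib\frac{1}{m+C|x-x_0|^2}\le\|\theta\|_{L^1(\pa\Omega)},
$$
respectively. Both integrals tend to infinity as $m\to0$, uniformly in $x_0$.
This bounds $m$ from below.
\end{proof}

\begin{lemma}[Estimates uniform in $\delta$]\label{lem.unif}
For solutions to $(P_{\delta,\delta})$, the following quantities are bounded
independently of $\delta$: $\sqrt\delta Z$ in $X$; $\Xi$ and $G$ in
$L^1(\Omega)$; $\vel$, $\vec q$, $\log\theta$, and $\theta^{\beta/2}$ in
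$H^1(\Omega)$; and $\pi$, $\St$, and $\rho|\vel|^2$ in $L^\alpha(\Omega)$.
\end{lemma}

\begin{proof}
Equation \eqref{3.ent} with $\Phi=1$ gives
\begin{equation}\label{3.first}
 \|\Xi\|_1+\|1/\theta\|_{L^1(\pa\Omega)}+\delta\|Z\|_X^2\le C.
\end{equation}
Set $Y=1+\|\rho\|_{\gamma_*}$. By \eqref{1.mass},
$\|\rho\|_{6/5}\le\|\rho\|_1^{1/2}\|\rho\|_{3/2}^{1/2}\le CY^{1/2}$. By
\eqref{3.Xi} and Lemma \ref{lem.lin}(ii), there is a quadratic polynomial
$\bm\xi$ with $\|\vel-\bm\xi\|_{H^1}\le C$. Thus
$$
 \io\rho|\vel|\le\|\rho\|_{6/5}\|\vel-\bm\xi\|_6+\|\rho\|_1\|\bm\xi\|_\infty
 \le C(Y^{1/2}+\|\vel\|_{H^1}).
$$
We insert this into \eqref{3.en} and use (A1), \eqref{3.th}, and
\eqref{3.first}:
\begin{equation}\label{3.second}
 \|\vel\|_{H^1}^2+\|\theta\|_{L^1(\pa\Omega)}+\|\theta\|_{3\beta}\le CY^{1/2}.
\end{equation}
The definition of $\alpha$ means that $1/\gamma_*+1/3\le1/\alpha$ and
$1/(3\beta)+1/2\le1/\alpha$. Hence, by H\"older's inequality,
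$$
 \|\rho|\vel|^2\|_\alpha+\|\St\|_\alpha+\|\bm f\|_\alpha\le CY^{3/2},
$$
and \eqref{3.v} gives the same bound for $\na\pi$ in $W^{-1,\alpha}(\Omega)$.
The set $\{\rho\le2\overline\rho\}$ fills at least half of $\Omega$, and
$\pi\le C(1+\theta)$ there. So Lemma \ref{lem.lin}(i) yields
$$
 c\|\rho\|_{\gamma_*}^\gamma\le\|\pi\|_\alpha\le CY^{3/2}.
$$
Since $\gamma>3/2$, we conclude that $Y\le C$. The other bounds follow from
\eqref{3.Xi}--\eqref{3.second} and $|\log\theta|\le\theta+1/\theta$ on
$\pa\Omega$.
\end{proof}


\section{Compactness of the total mass density}\label{sec.comp}

\begin{proposition}\label{prop.comp}
Let $\rho_n\ge0$, $\vel_n\in H^1_{\bm\nu}(\Omega)$, and $\delta_n\in[0,1]$.
Suppose that $\vel_n$, $\vec q_n$, $\log\theta_n$, $\theta_n^{\beta/2}$ are
bounded in $H^1(\Omega)$ and that
$\pi_n=p(\rho_n,\vec q_n,\theta_n)+\delta_n\rho_n^\Gamma$ is bounded in
$L^\alpha(\Omega)$. Put $d_n=\diver\vel_n$ and
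$\mathbb{T}_n=\rho_n\vel_n\otimes\vel_n+\pi_n\Id-\St(\theta_n,\na\vel_n)$, and
assume:
\begin{itemize}
\item[(a)] $\diver(\rho_n\vel_n)$ and $\diver\mathbb{T}_n$ are precompact in
$W^{-1,t}(\Omega)$ for some $t>1$;
\item[(b)] $\limsup_n\io\sqrt{\rho_n}\,(\vel_n\cdot\na\varphi+\frac12\varphi d_n)\le0$
for all $0\le\varphi\in C^\infty(\overline\Omega)$;
\item[(c)] $(\rho_n)$ is bounded in $L^2(\Omega)$, or
$\io(\sqrt{\rho_n}-k)_+d_n=0$ for all $n$ and all $k>0$.
\end{itemize}
Then a subsequence of $(\rho_n)$ converges a.e.\ in $\Omega$.
\end{proposition}

The proof occupies this section. By (A6c), $(\rho_n)$ is bounded in
$L^\gamma(\Omega)$. We pass to a subsequence such that $\delta_n\to\delta$, the
functions $(\vel_n,\vec q_n,\log\theta_n)$ converge to
$(\vel,\vec q,\log\theta)$ weakly in $H^1(\Omega)$ and a.e., and $(\rho_n,d_n)$
generates a Young measure (Lemma \ref{lem.young}). At a point $x$, we regard
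this measure as the law of a pair of random variables $(\rho,d)$, with
expectation $\E$, variance $\Var$, and covariance $\Cov$. Then $\E d=\diver\vel$
and $\E d^2\in L^1(\Omega)$. We abbreviate
$$
 \pi(\rho)=p(\rho,\vec q(x),\theta(x))+\delta\rho^\Gamma,\qquad
 \lambda=\tfrac43\lambda_1+\lambda_2.
$$

\subsection{Effective viscous flux}

We claim that, for a.e.\ $x$ and all bounded continuous functions $\psi$,
\begin{equation}\label{4.evf}
 \Cov(\psi(\rho),\pi(\rho))=\lambda(\theta)\Cov(\psi(\rho),d).
\end{equation}
Fix $\psi$, and let $\mathbb{A}_n$ be the Hessian of the Newtonian potential of
$(\psi(\rho_n)-\E\psi(\rho))1_\Omega$. Then
$\tr\mathbb{A}_n=\psi(\rho_n)-\E\psi(\rho)$ in $\Omega$. By the
Calder\'on--Zygmund estimate, $\mathbb{A}_n\wto0$ in every $L^t(\Omega)$ with
$t<\infty$. The rows of $\mathbb{A}_n$ are gradients. We pair them, by Lemma
\ref{lem.divcurl}, with the rows of $\mathbb{T}_n$, with $\rho_n\vel_n$, and
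with the solenoidal fields $\pa_j\vel_n-d_n\bm e_j$. Since $\gamma>3/2$ and
$3\beta>2$, this gives
\begin{align*}
 \mathbb{T}_n:\mathbb{A}_n&\wto0&&\text{in }L^t(\Omega)\text{ for some }t>1,\\
 \mathbb{A}_n\rho_n\vel_n&\wto\bm0&&\text{in }L^t(\Omega)\text{ for some }t>6/5,\\
 \na\vel_n:\mathbb{A}_n-d_n\tr\mathbb{A}_n&\wto0
 &&\text{in }L^t(\Omega)\text{ for all }t<2.
\end{align*}
Moreover, $\vel_n$ converges strongly in $L^t(\Omega)$ for $t<6$, and
$\lambda_1(\theta_n)$ does so for $t<3\beta$. Hence
\begin{align*}
 (\pi_n-\lambda(\theta_n)d_n)\tr\mathbb{A}_n
 &=\mathbb{T}_n:\mathbb{A}_n-\vel_n\cdot\mathbb{A}_n\rho_n\vel_n\\
 &\quad+2\lambda_1(\theta_n)(\na\vel_n:\mathbb{A}_n-d_n\tr\mathbb{A}_n)\wto0
 \quad\text{in }L^1(\Omega).
\end{align*}
By Lemma \ref{lem.young}, this is \eqref{4.evf} for the given $\psi$. At each
$x$, both sides of \eqref{4.evf} are integrals of $\psi$ against finite signed
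measures. Countably many $\psi$ determine these measures, so the exceptional set
can be chosen independently of $\psi$.

\subsection{Estimates based on the monotonicity of the pressure}

If $\rho'$ is an independent copy of $\rho$, then
\begin{equation}\label{4.cov}
 2\Cov(\psi(\rho),\pi(\rho))
 =\E\big[(\psi(\rho)-\psi(\rho'))(\pi(\rho)-\pi(\rho'))\big].
\end{equation}
By Lemma \ref{lem.var}(iii), the function $\pi$ is strictly increasing, and its
slope is at least $c\lambda(\theta)$ beyond $\ell=C(1+|\vec q(x)|^2)$. For
$\psi=\min\{\max\{\rho,\ell\},k\}$, we deduce from \eqref{4.evf} and
\eqref{4.cov} that
$$
 c\Var\psi\le\Cov(\psi,d)\le(\Var\psi)^{1/2}(\E d^2)^{1/2}.
$$
Thus $\Var\psi\le C\E d^2$. Letting $k\to\infty$, and recalling that
$\vec q\in L^6(\Omega)$, we obtain
\begin{equation}\label{4.var}
 \Var\rho\le C(\ell^2+\E d^2)\in L^1(\Omega).
\end{equation}

Next, put
$$
 z=\sqrt\rho,\qquad u=\E z\in L^2(\Omega),\qquad\chi=\Cov(z,d)\in L^1(\Omega).
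$$
We take $\psi=\min\{z,k\}$ in \eqref{4.evf} and \eqref{4.cov} and let
$k\to\infty$. This shows that $\chi\ge0$, with equality only where the law of
$\rho$ is a Dirac mass. The law is also a Dirac mass where $u=0$. By Lemma
\ref{lem.young}, it remains to prove that $u\chi=0$ a.e.

\subsection{Strong convergence of the densities}\label{sec.sqrt}

In the limit, (b) is the hypothesis of Lemma \ref{lem.chain}(i) with
$g=\frac12\E(zd)=\frac12(u\diver\vel+\chi)$. We choose $B(u)=u^2-(u-k)_+^2$, for
which $B'=2\min\{u,k\}$ and $\frac12uB'-B=-k(u-k)_+$. This yields
\begin{equation}\label{4.main}
 \io\min\{u,k\}\,\chi\le-k\io(u-k)_+\diver\vel.
\end{equation}
It suffices to show that the right-hand side tends to zero as $k\to\infty$.

If $(\rho_n)$ is bounded in $L^2(\Omega)$, this follows by dominated
convergence, because $k(u-k)_+\le u^2\le\E\rho\in L^2(\Omega)$. Otherwise, (c)
gives $\io\E[(z-k)_+d]=0$, and the right-hand side of \eqref{4.main} equals
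\begin{equation}\label{4.diff}
 \io\E\big[k\big((z-k)_+-(u-k)_+\big)d\big].
\end{equation}
The expression in square brackets vanishes for $k\ge\max\{z,u\}$. For smaller
$k$, its modulus is at most $k|z-u||d|\le|\rho-u^2||d|$. Furthermore,
$$
 0\le\E\rho-u^2=\Var z\le\E\big(z-\sqrt{\E\rho}\big)^2\le\E|\rho-\E\rho|
 \le(\Var\rho)^{1/2},
$$
so that $\E|\rho-u^2|^2\le2\Var\rho$. By \eqref{4.var}, we have
$\io\E(|\rho-u^2||d|)<\infty$. Hence \eqref{4.diff} tends to zero by dominated
convergence, and Proposition \ref{prop.comp} is proved.\qed


\section{The approximate scheme}\label{sec.scheme}

\begin{proposition}\label{prop.ex}
Problem $(P_{\delta,\delta})$ has a solution for every $0<\delta\le1$.
\end{proposition}

We fix $\delta$ and $R>R_\delta$, with $R_\delta$ from Lemma \ref{lem.R}. In
this section, constants may depend on $\delta$ and $R$.

\subsection{Formulation of the approximate equations}

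For $W=(\vec w,w_0)\in X$, set
$$
 \sigma(W)=1\Big/\max\Big\{1,\ \frac{\|W\|_X}{R},\
 \frac{\max_{\overline\Omega}w_0}{1-1/R}\Big\},\qquad
 Z=(\vec q,1-1/\theta):=\sigma(W)W.
$$
The function $\sigma:X\to(0,1]$ is continuous. We have $\|Z\|_X\le R$ and
$c\le\theta\le R$, and
\begin{equation}\label{5.sigma}
 \sigma(W)<1\quad\text{implies}\quad\|Z\|_X=R\ \text{ or }\
 \max\nolimits_{\overline\Omega}\theta=R.
\end{equation}
Let $\eps>0$. Given
$(y,\vel,W)\in W^{1,4}(\Omega)\times H^1_{\bm\nu}(\Omega)\times X$, we evaluate
all constitutive quantities at $\rho=(\overline\rho+y)_+$, $\vel$, and $Z$. We
define $T(y,\vel,W)=(y',\vel',W')$ by three uncoupled linear problems:
\begin{align}
 \eps(y',\varphi)_{H^1}&=\io\rho\vel\cdot\na\varphi,\label{5.c}\\
 \io\St(\theta,\na\vel'):\na\bu+\alpha_1\ib\vel'\cdot\bu
 &=\io\big((\rho\vel\otimes\vel+\pi\Id):\na\bu+\bm f\cdot\bu\big)
 -\mathcal N(\bu),\label{5.v}\\
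 \delta\langle W',(\vec\phi,\varphi)\rangle
 &=-\mathcal M(\vec\phi)-\mathcal E_\delta(\varphi).\label{5.z}
\end{align}
The test functions range over $H^1(\Omega)$, $H^1_{\bm\nu}(\Omega)$, and $X$,
respectively. The correction
$\mathcal N(\bu)=\frac12\io\rho\vel\cdot\na(\vel\cdot\bu)$ cancels the
convective term when $\bu=\vel$. By the Lax--Milgram lemma, (A1), and Lemma
\ref{lem.lin}(iii), the map $T$ is well defined and continuous.

\subsection{Existence of a solution to the approximate equations}

The map $T$ is compact. Indeed, a bounded sequence of arguments has a
subsequence along which $\rho$ converges uniformly, $\vel$ in $L^4(\Omega)$, and
$Z$ in $C^1(\overline\Omega)$. Then $\rho\vel$ converges in $L^4(\Omega)$,
$\rho\vel\otimes\vel$, $\pi$, and $\bm f$ converge in $L^2(\Omega)$, and the
viscosities converge uniformly. The remaining term $\rho(\vel\cdot\na)\vel$ of
$\mathcal N$ is bounded in $L^{3/2}(\Omega)$, which embeds compactly into
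$H^1(\Omega)^*$. Finally, the right-hand side of \eqref{5.z} is bounded in
$C^1(\overline\Omega)^*$, hence precompact in $X^*$.

Let $(y,\vel,W)=tT(y,\vel,W)$ with $0<t\le1$. Then \eqref{5.c}--\eqref{5.z} hold
without primes and with a factor $t$ on the right-hand sides. In \eqref{5.c},
the test function $1$ gives $\io y=0$. The test function
$\varphi=\min\{\overline\rho+y,0\}$ gives $\|\varphi\|_{H^1}=0$, because the
right-hand side vanishes and $y\varphi\ge\varphi^2$. So $\rho=\overline\rho+y$,
and \eqref{1.mass} holds. The test function
$\rho^{\Gamma-1}-\overline\rho^{\,\Gamma-1}$ makes the left-hand side
nonnegative, and an integration by parts shows that
$$
 \io\rho^\Gamma\diver\vel\le0.
$$
Put $Y=1+\|\rho\|_{2\Gamma}$. The choice $\bu=\vel$ in \eqref{5.v} now yields
$$
 \|\vel\|_{H^1}\le Ct(1+\|p\|_2)\le CtY^\gamma.
$$
We have $\pi\le C$ on $\{\rho\le2\overline\rho\}$. Hence, by \eqref{5.v} and
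Lemma \ref{lem.lin}(i),
$$
 \delta\|\rho\|_{2\Gamma}^\Gamma\le\|\pi\|_2
 \le C\big(1+t^{-1}\|\vel\|_{H^1}+\|\rho\|_6\|\vel\|_{H^1}^2\big)
 \le CY^{2\gamma+1}.
$$
Since $\Gamma>2\gamma+1$, we conclude that
\begin{equation}\label{5.est}
 \|\rho\|_{2\Gamma}+\|\pi\|_2+\|\vel\|_{H^1}\le C
 \quad\text{uniformly in $t$ and $\eps$}.
\end{equation}
By Lemma \ref{lem.var}(i), (A4), and (A5), all coefficients of the volume
integrals in $\mathcal M$ and $\mathcal E_\delta$ are then bounded in
$L^{3/2}(\Omega)$, and those of the boundary integral in $L^1(\pa\Omega)$. So
$W$ stays in a compact subset of $X$ which is independent of $t$ and $\eps$.
Finally, $\eps\|y\|_{W^{1,4}}\le C\|\rho\|_{12}\|\vel\|_6\le C$. The
Leray--Schauder theorem provides a fixed point $(y_\eps,\vel_\eps,W_\eps)$
of $T$.

\subsection{Limit $\eps\to0$}

Testing \eqref{5.c} with $\eps y_\eps$ gives
\begin{equation}\label{5.y}
 \|\eps y_\eps\|_{H^1}^2=-\frac\eps2\io\rho_\eps^2\diver\vel_\eps\le C\eps.
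\end{equation}
Thus $\diver(\rho_\eps\vel_\eps)\to0$ in $H^{-1}(\Omega)$. Again by \eqref{5.c},
$$
 |\mathcal N_\eps(\bu)|=\tfrac12|(\eps y_\eps,\vel_\eps\cdot\bu)_{H^1}|
 \le C\sqrt\eps\,\|\bu\|_{W^{1,4}}.
$$
This proves condition (a) of Proposition \ref{prop.comp}. As $\mathcal N_\eps$
is bounded in $H^1(\Omega)^*$, it also shows that $\mathcal N_\eps(\bu)\to0$ for
every $\bu\in H^1(\Omega)$.

For condition (b), let $B(\rho)=\sqrt{\rho+\eta}$ with $\eta>0$, and test
\eqref{5.c} with $\varphi B'(\rho_\eps)$, where $\varphi\ge0$. Since $B''\le0$,
$$
 \io\Big(B(\rho_\eps)\vel_\eps\cdot\na\varphi
 +\big(B(\rho_\eps)-\rho_\eps B'(\rho_\eps)\big)\varphi\diver\vel_\eps\Big)
 \le C(\eta,\varphi)\|\eps y_\eps\|_{H^1}\to0.
$$
As $\eta\to0$, we have $B\to\sqrt\rho$ and $B-\rho B'\to\sqrt\rho/2$ uniformly
on $\R_{+,0}$, and (b) follows. The first alternative of (c) holds by
\eqref{5.est}.

Hence, along a subsequence, $\rho_\eps\to\rho$ a.e., $W_\eps\to W$ in $X$, and
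$\vel_\eps\to\vel$ weakly in $H^1(\Omega)$, a.e., and strongly in
$L^2(\pa\Omega)$. By \eqref{5.est}, \eqref{5.y}, and Lemma \ref{lem.prod}, we
can pass to the limit in \eqref{1.mass} and \eqref{5.c}--\eqref{5.z}. Therefore
$(\rho,\vel,Z)$, with $Z=\sigma(W)W$, solves $(P_{\delta,a})$ for
$a=\delta/\sigma(W)\ge\delta$. Lemma \ref{lem.R} and \eqref{5.sigma} show that
$\sigma(W)=1$. This proves Proposition \ref{prop.ex}.\qed


\section{Limit $\delta\to0$ and proof of the main result}\label{sec.lim}

Let $(\rho_\delta,\vel_\delta,Z_\delta)$ solve $(P_{\delta,\delta})$. By Lemma
\ref{lem.unif}, along a sequence $\delta\to0$, the functions $\vel_\delta$,
$\vec q_\delta$, $\log\theta_\delta$, $\theta_\delta^{\beta/2}$ converge weakly
in $H^1(\Omega)$, a.e.\ in $\Omega$, and a.e.\ on $\pa\Omega$. Their traces are
bounded in $L^4(\pa\Omega)$. Since $2\beta>1$, both $\theta_\delta$ and
$|\vel_\delta|^2$ converge in $L^1(\pa\Omega)$.

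\subsection{Convergence of the densities}

Condition (a) of Proposition \ref{prop.comp} follows from \eqref{3.c} and
\eqref{3.v}. Lemma \ref{lem.chain}(ii) with $B=\varphi\sqrt\rho$ gives (b). The
same lemma with $B=(\sqrt\rho-k)_+^2/k$ gives the second alternative of (c),
because $\rho B'-B=(\sqrt\rho-k)_+$. So $\rho_\delta\to\rho$ a.e.\ for a
subsequence, and $\rho\in L^{\gamma_*}(\Omega)$ satisfies \eqref{1.mass}.

By Lemma \ref{lem.var}, the vector $\vec\rho_\delta$ and all constitutive
coefficients converge a.e.\ to their values at $(\rho,\vec q,\theta)$. In
particular, $\vec\rho\in\R_+^N$ and $\vec q=\Pi\vec\mu/\theta$ on $\{\rho>0\}$.
Also, $\delta\rho_\delta^\Gamma\to0$ a.e., and $\bm f_\delta\to\rho\bm b$ in
$L^{6/5}(\Omega)$. Identity \eqref{1.ren} holds for $(\rho_\delta,\vel_\delta)$
by Lemma \ref{lem.chain}(ii), and it passes to the limit.

\subsection{Limit in the mass and momentum balances}

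Every flux is a sum of products of an a.e.\ convergent function and at most one
weakly convergent gradient. By Lemma \ref{lem.prod}, it converges weakly to the
corresponding flux of the limit, provided that it is bounded in $L^t(\Omega)$
for some $t>1$. For the momentum flux, this is part of Lemma \ref{lem.unif}. For
the other fluxes, we drop the index $\delta$ and note that $H=G+\Xi+|\vel|^6$ is
bounded in $L^1(\Omega)$. From (A3)--(A6), \eqref{3.Xi}, and
$\kappa|\na\log\theta|\le\sqrt{\kappa\,\Xi}$, we obtain
\begin{equation}\label{6.flux}
 \rho|\vel|+|\vec r|+|\bm J_i|+|\bm{\mathcal J}|\le CH^{1-\zeta}.
\end{equation}
Since $\delta Z_\delta\to0$ in $X$, the limit satisfies \eqref{3.c},
$\mathcal V(\bu)=0$, $\mathcal E(1)=0$, and $\mathcal M(\vec\phi)=0$ for smooth
$\vec\phi$ with values in $\Hs$. For $\vec\phi=(\varphi,\ldots,\varphi)$, the
last equation reduces to \eqref{3.c}, because $\sum_i\bm J_i=\bm0$ and
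$\sum_ir_i=0$. So it holds for all smooth $\vec\phi$.

\subsection{Limit in the entropy inequality}

The flux term of $\mathcal S(\Phi)$ converges by \eqref{6.flux}. The gradient
part of $\Xi$ has the form $|\mathbb{B}(\na\vec q,\na\log\theta,\na\vel)|^2$,
where the matrix $\mathbb{B}$ depends continuously on $(\vec\rho,\theta)$. The
vector inside the modulus converges weakly in $L^2(\Omega)$ by Lemma
\ref{lem.prod}. Fatou's lemma applies to $-\vec r\cdot\vec q$ and to
$\theta_0/\theta$. For smooth $\Phi\ge0$, equation \eqref{3.ent} therefore gives
$$
 \mathcal S(\Phi)\le\liminf_{\delta\to0}
 \big(-\delta\langle Z_\delta,\Phi(Z_\delta-Z_0)\rangle\big)
 \le C(\Phi)\liminf_{\delta\to0}\delta\|Z_\delta\|_{H^4}(1+\|Z_\delta\|_{H^3}).
$$
In the last step, we used the Leibniz rule and dropped the nonpositive terms
$-\delta\io\Phi|D^jZ_\delta|^2$. The sequence $\sqrt\delta Z_\delta$ is bounded
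in $H^4(\Omega)$ and tends to zero a.e., so it tends to zero in $H^3(\Omega)$.
Thus $\mathcal S(\Phi)\le0$.

\subsection{Limit in the total energy balance}

Let $\gamma>5/3$ and $\beta>1$, and assume (A7). Then $\alpha>6/5$, so
$(\pi+|\St|+\rho|\vel|^2)|\vel|$ is bounded in $L^t(\Omega)$ for some $t>1$.
This also covers the artificial flux $\delta\rho^\Gamma\vel$. Moreover,
$$
 |\rho e\vel|+|\bm Q|\le CH^{1-\zeta}+\theta\sqrt{\kappa\,\Xi}
 \le C\big(H^{1-\zeta}+H^{1/2+(\beta+2)/(6\beta)}\big),
$$
and the last exponent is less than one because $\beta>1$. Hence \eqref{3.z}
yields $\mathcal E(\varphi)=0$ for all smooth $\varphi$.

All fluxes are integrable, so the relations of this section extend to Lipschitz
test functions by mollification. Theorem \ref{thm.ex} is proved.\qed


\appendix

\section{Classical tools}\label{app.aux}

Here $\Omega\subset\R^3$ is a bounded $C^2$ domain. For parts (i) and (iii) of
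the first lemma, see \cite{NoSt,FeNo}; for (ii), see \cite{Dain}; and for (iv),
see \cite{DiLi}.

\begin{lemma}[Linear estimates]\label{lem.lin}
{\rm(i) (Ne\v{c}as)} If $1<t<\infty$ and $g\in L^t(\Omega)$ has mean $g_\Omega$,
then $\|g-g_\Omega\|_t\le C\|\na g\|_{W^{-1,t}}$. Consequently,
$\|g\|_t\le C(\|\na g\|_{W^{-1,t}}+\|g\|_{L^1(A)})$ for all measurable
$A\subset\Omega$ with $|A|\ge|\Omega|/2$.

{\rm(ii) (Trace-free Korn inequality)} The solutions to $\mathbb{D}^0\bm\xi=0$,
called conformal Killing fields, are polynomials of degree at most two. For
every $\bu\in H^1(\Omega;\R^3)$, there is such a field with
$\|\bu-\bm\xi\|_{H^1}\le C\|\mathbb{D}^0\bu\|_2$.

{\rm(iii) (Neumann problem)} If $y\in H^1(\Omega)$ and
$(y,\varphi)_{H^1}=\io\bm g\cdot\na\varphi$ for all $\varphi\in H^1(\Omega)$,
then $\|y\|_{W^{1,4}}\le C\|\bm g\|_4$.

{\rm(iv) (Commutator lemma)} If $u\in L^2(\R^3)$, $\vel\in H^1(\R^3;\R^3)$, and
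the index $\eta$ denotes mollification, then
$\diver(u_\eta\vel-(u\vel)_\eta)\to0$ in $L^1(\R^3)$ as $\eta\to0$.
\end{lemma}

\begin{lemma}[Div-curl lemma; {\cite[Theorem 10.21]{FeNo}}]\label{lem.divcurl}
Let $1/t_1+1/t_2=1/t<1$. Let $\bm w_n$ be bounded in $L^{t_1}(\Omega)$, with
$\diver\bm w_n$ precompact in $W^{-1,t_3}(\Omega)$ for some $t_3>1$, and let
$\na\varphi_n\wto\bm0$ in $L^{t_2}(\Omega)$. Then
$\bm w_n\cdot\na\varphi_n\wto0$ in $L^t(\Omega)$.
\end{lemma}

\begin{lemma}[Young measures; {\cite[Chapter 6]{Ped}}]\label{lem.young}
Let $(w_n)$ be bounded in $L^1(\Omega)$, with values in a closed set
$K\subset\R^m$. There are a subsequence and probability measures $\omega_x$ on
$K$ with the following properties for all $g\in C(K)$. If $g(w_n)$ is
equi-integrable, it converges weakly in $L^1(\Omega)$ to $\int g\,d\omega_x$. If
$g\ge0$, then $\io\int g\,d\omega_x\le\liminf_n\io g(w_n)$. A component of $w_n$
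converges in measure if and only if the corresponding marginal of $\omega_x$ is
a Dirac mass for a.e.\ $x$.
\end{lemma}

In Section \ref{sec.comp}, this lemma is applied to
$w_n=(\rho_n,d_n,\vec q_n,\log\theta_n,\delta_n)$.

\begin{lemma}\label{lem.prod}
Let $f_n\to f$ a.e., let $g_n\wto g$ in $L^2(\Omega)$, and let $(f_ng_n)$ be
bounded in $L^t(\Omega)$, where $1<t<\infty$. Then $f_ng_n\wto fg$ in
$L^t(\Omega)$.
\end{lemma}

\begin{proof}
By Egorov's theorem, outside a set of arbitrarily small measure, $f$ is bounded
and $f_n\to f$ uniformly. There, every weak limit point of $(f_ng_n)$ equals
$fg$.
\end{proof}


\section{Hypotheses and example for the free energy}\label{app.energy}

\subsection*{Hypotheses (H6)--(H7) of \cite{BJPZ} imply (A6)}

As in that paper, $h$ is understood to depend smoothly on $\theta$. Condition
(b) is contained in (H6a), which also requires $h\to0$ and $p\to0$ as $\rho\to0$
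for fixed $\theta$. By (H6b),
$|\pa_{\rho_i}\pa_\theta h|\le C\rho_i^{-\alpha_0}$ for $\rho\le1$, with
$\alpha_0<1$ and locally uniformly in $\theta$. This singularity is integrable,
so $\pa_\theta h$ has a locally uniform limit as $\rho\to0$. Since $h\to0$ for
every $\theta$, the limit is zero, and (a) follows. Hypothesis (H7) reads
$$
 c(\theta+\rho^{\gamma-1})|\vec x|^2\le\rho\,\vec x\cdot D^2h\,\vec x
 \le C(\theta+\rho^{\gamma-1}+\rho^{\omega-1})|\vec x|^2,\quad1<\omega<\gamma.
$$
It gives (d) for $\rho\ge1$. It also gives the bounds for the pressure in (c),
because $p=\int_0^1t\,\vec\rho\cdot D^2h(t\vec\rho,\theta)\vec\rho\,dt$. The
bound for $\rho s$ follows from either of the two growth conditions in (H6b).

\subsection*{The free energy \eqref{1.ex}}

We have
\begin{gather*}
 p=n\theta+(\gamma-1)n^\gamma,\quad\rho e=n^\gamma+c_W\rho\theta,\quad
 \rho s=c_W\rho(1+\log\theta)-\sum_in_i\log n_i,\\
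 \frac{\mu_i}{\theta}=\frac{\log(n_i/n)+A}{m_i}-c_W\log\theta,\quad
 \text{where }A=1+\log n+\frac{\gamma n^{\gamma-1}}{\theta}.
\end{gather*}
Conditions (a)--(c) can be read off, using $1/\gamma_*+1/6<5/6$. If $\gamma>5/3$
and $\beta>1$, then $\gamma/\gamma_*<5/6$ and $1/\gamma_*+1/(3\beta)<5/6$, which
gives the bound for $\rho e$ in (A7).

It remains to check (d). With $y_i=x_i/m_i$,
$$
 \vec x\cdot D^2h\,\vec x=\theta\sum_i\frac{y_i^2}{n_i}
 +\gamma(\gamma-1)n^{\gamma-2}\Big(\sum_iy_i\Big)^2.
$$
For $\theta\ge1$, the first term suffices by the Cauchy--Schwarz inequality. Let
$\theta\le1$ and $\rho\ge C(1+|\vec q|^2)$ with $C$ large, so that $n\ge1$ and
$A\ge\sqrt n/\theta$. Let $m_j$ be the largest molar mass. If $m_i<m_j$, the
identity $\mu_i-\mu_j=\theta(q_i-q_j)$ gives
$$
 \log\frac{n_i}{n}\le-\Big(1-\frac{m_i}{m_j}\Big)A+2m_i|\vec q|\le-\frac c\theta,
$$
and hence $n_i\le C\theta n$. Writing
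$\sum_ix_i=m_j\sum_iy_i+\sum_i(m_i-m_j)y_i$, we conclude that
$$
 \Big(\sum_ix_i\Big)^2\le C\Big(\sum_iy_i\Big)^2
 +C\theta n\sum_i\frac{y_i^2}{n_i}\le C\rho\,\vec x\cdot D^2h\,\vec x.
$$


\end{document}
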